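\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pair}[1]{\langle #1 \rangle}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}

\title[The Birman exact sequence: a short proof]{A short proof that the Birman exact sequence\\ does not virtually split}
\author{Claude}
\date{Autonomous unpublished manuscript}

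\begin{document}

\begin{abstract}
Chen and Salter proved that in genus at least $4$ the Birman exact sequence splits over no finite-index subgroup of the Torelli group. We give a short proof that uses neither Nielsen--Thurston theory nor group cohomology. A splitting would assign a rational number to each handle of the surface, and two elementary relations among bounding pair maps impose incompatible conditions on these numbers. A supplementary argument extends the theorem to genus $3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_g$ be a closed oriented surface of genus $g \ge 2$, and let $\Sigma_{g,*}$ be the same surface with a marked point $*$. Their mapping class groups are related by the {\em Birman exact sequence}
\begin{equation}\label{equation:BES}
1 \to \pi_1(\Sigma_g,*) \to \Mod(\Sigma_{g,*}) \to \Mod(\Sigma_g) \to 1.
\end{equation}
The sequence {\em splits over} a subgroup $\Gamma \le \Mod(\Sigma_g)$ if the inclusion of $\Gamma$ lifts to a homomorphism $\sigma: \Gamma \to \Mod(\Sigma_{g,*})$. It {\em virtually splits} if this happens for some $\Gamma$ of finite index. In topological terms, a virtual splitting amounts to a continuous section of the universal curve over a finite cover of moduli space.

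Finite subgroups obstruct a splitting over all of $\Mod(\Sigma_g)$, but they say nothing about torsion-free subgroups of finite index. In genus $2$, a Weierstrass point does provide a virtual splitting. Our aim is to give a simple proof of the following theorem of Chen and Salter \cite{CS}. Here $\I(\Sigma_g)$ is the {\em Torelli group}, the kernel of the action of $\Mod(\Sigma_g)$ on $H_1(\Sigma_g;\Z)$.

\begin{maintheorem}[Chen--Salter]\label{theorem:main}
Let $g \ge 4$. The sequence \eqref{equation:BES} splits over no finite-index subgroup of $\I(\Sigma_g)$. In particular, it does not virtually split.
\end{maintheorem}

With some further work, the method also settles the remaining genus. To our knowledge this case is new.

\begin{maintheorem}\label{theorem:three}
The conclusions of Theorem \ref{theorem:main} hold for $g = 3$.
\end{maintheorem}

A {\em multisection} of a surface bundle selects $n \ge 1$ distinct points in each fiber, continuously. These points form a finite cover of the base, over which the bundle has a tautological section. Passing to fundamental groups gives the following consequence, obtained in \cite{CS} for $g \ge 4$.

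\begin{maincorollary}
For $g \ge 3$, the universal curve has no continuous multisection over Torelli space, and hence none over moduli space.
\end{maincorollary}

Theorem \ref{theorem:main} was first asserted by Mess \cite{mess}. Chen \cite{chen} found an error in his argument and proved that there is no splitting over the full Torelli group for $g \ge 4$, leaving $g=3$ open. A separate line of work, due to Hain \cite{hain97,hain11}, Watanabe \cite{watanabe}, and Luo--Watanabe \cite{LW}, uses completions of mapping class groups. It rules out even profinite splittings, for $g \ge 3$, over those finite-index subgroups of $\Mod(\Sigma_g)$ that contain all separating twists.

The only earlier proof of Theorem \ref{theorem:main} that we know is the one in \cite{CS}. It first determines how $\sigma$ lifts separating twists and bounding pair maps, using canonical reduction systems and an Euler class computation. This yields a homomorphism $s$ from a handle-pushing subgroup to a surface group. The map $s$ is then classified, and each of the two possibilities is excluded by means of the cohomology class of the diagonal.

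We keep Mess's handle-pushing subgroups, as well as the idea from \cite{CS} of evaluating $s$ on powers of simple loops. However, we define $s$ directly, by collapsing a handle $C$ to a point, and so we never need to determine the lifts. Nor do we classify $s$. An averaging argument extracts from it a single number $t(C)$, which can be thought of as the rate at which $\sigma$ drags the marked point along when $C$ is pushed. For disjoint handles $C_1, \dots, C_{g-1}$ and $g \ge 4$, we show that
\[
t(C_1) + \dots + t(C_{g-1}) = 1 \qquad \text{and} \qquad t(C_1)\,t(C_2) = 0.
\]
As $\Sigma_g$ has $g$ disjoint handles, the first equation forces $t = 1/(g-1)$, which violates the second. The first equation comes from the familiar factorization of a point-push into $g-1$ bounding pair maps. The second comes from a pair of commuting bounding pair maps, and is close in spirit to Hain's Lie algebra obstruction \cite[\S 11]{hain97}.

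Section \ref{section:MCG} recalls the standard facts that we use, and Section \ref{section:proof} proves Theorem \ref{theorem:main}. Section \ref{section:three} proves Theorem \ref{theorem:three} and is not needed for Theorem \ref{theorem:main}.

\section{Mapping class groups}\label{section:MCG}

In this section $S$ is a closed oriented surface of genus $p \ge 2$, with a basepoint $c$. We write $[x]$ for the integral homology class of a loop $x$, and $T_a$ for the Dehn twist about a curve $a$. Recall that every nontrivial element of $\pi_1(S)$ has cyclic centralizer. In particular, $\pi_1(S)$ has trivial center.

\subsection{Point- and handle-pushing subgroups}
The facts in this subsection can be found in \cite[\S\S 3.6, 4.2, 8.2]{FM}. We regard $\Mod(S,c)$ as a subgroup of $\Aut(\pi_1(S,c))$. The kernel of $\Mod(S,c) \to \Mod(S)$ is then the group of inner automorphisms, which we identify with $\pi_1(S,c)$. Thus $FxF^{-1} = F(x)$ for $F \in \Mod(S,c)$ and $x \in \pi_1(S,c)$. If $\alpha$ is a simple loop at $c$, with left and right push-offs $\alpha_L$ and $\alpha_R$, then
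\begin{equation}\label{equation:push}
\alpha = T_{\alpha_L} T_{\alpha_R}^{-1}.
\end{equation}
(We fix the handedness of Dehn twists so that the signs are as written.)

Let $g \ge 3$. A {\em handle} is a one-holed torus $C \subset \Sigma_g \setminus \{*\}$. Collapsing $C$ to a point $c$ gives a closed surface $S = \Sigma_g/C$ of genus $g-1$. Curves on $S$ that miss $c$ will also be regarded as curves on $\Sigma_g$. Let $\Mod_C \le \Mod(\Sigma_g)$ consist of the classes with a representative that is the identity on $C$. Collapsing gives a central extension
\[
1 \to \pair{T_{\partial C}} \to \Mod_C \to \Mod(S,c) \to 1.
\]
The {\em handle-pushing subgroup} $\cH_C \le \Mod_C$ is the preimage of $\pi_1(S,c)$. By \eqref{equation:push}, a simple loop $\alpha$ at $c$ lifts to
\[
P_\alpha := T_{\alpha_L}T_{\alpha_R}^{-1} \in \cH_C.
\]
These elements and $T_{\partial C}$ generate $\cH_C$. Since $\alpha_L$ and $\alpha_R$ are homologous in $\Sigma_g$ and $\partial C$ is separating, we have $\cH_C \le \I(\Sigma_g)$.

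\subsection{Simple loops}
Let $\cS \subset \pi_1(S,c)$ be the set of classes of nonseparating simple loops. Two such classes are {\em dual} if they have simple representatives that meet only at $c$ and cross there.

\begin{proposition}\label{proposition:loops}\
\begin{enumerate}
\item\label{item:conj} Conjugation preserves $\cS$ and preserves duality.
\item\label{item:twist} If $\alpha$ and $\beta$ are dual, then $\beta^n \alpha \in \cS$ for all $n \in \Z$.
\item\label{item:gen} Any $\alpha \in \cS$, together with the elements dual to it, generates $\pi_1(S,c)$.
\item\label{item:conn} Any two nonseparating simple closed curves are joined by a finite sequence of such curves in which consecutive terms have geometric intersection number $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Inner automorphisms are induced by homeomorphisms of $(S,c)$, which gives \eqref{item:conj}. For \eqref{item:twist}, apply to $\alpha$ a power of the twist about a push-off of $\beta$. For \eqref{item:gen}, view $S$ as a $4p$-gon centered at $c$ with opposite sides identified. The $2p$ segments joining midpoints of opposite sides are pairwise dual generators, and by change of coordinates we may take $\alpha$ to be one of them. Item \eqref{item:conn} is \cite[Lemma 4.5]{FM}.
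\end{proof}

\subsection{Separating twists}
The next fact is well known; a version for based loops is \cite[Lemma 2.8]{CS}. We include an elementary proof.

\begin{lemma}\label{lemma:twist}
Let $d \subset S$ be an essential separating simple closed curve, and let $k \ne 0$. If $T_d^k$ fixes the conjugacy class of $x \in \pi_1(S)$, then $x$ is freely homotopic into one side of $d$.
\end{lemma}

\begin{proof}
Write $\pi_1(S) = A *_{\pair{d}} B$. For a suitable orientation of $d$, the class $T_d^k$ is represented by the automorphism $\tau$ that is the identity on $A$ and is conjugation by $d^k$ on $B$. Since $d$ is not a proper power in the free groups $A$ and $B$, the subgroup $\pair{d}$ is malnormal in each. That is,
\begin{equation}\label{equation:malnormal}
\text{if } y \in (A \cup B) \setminus \pair{d} \text{ and } d^i y d^{-j} = y, \text{ then } i = j = 0.
\end{equation}
Suppose that $x$ is conjugate into neither factor. After conjugating, $x = a_1b_1 \cdots a_rb_r$ with $r \ge 1$, $a_i \in A \setminus \pair{d}$ and $b_i \in B \setminus \pair{d}$. Every $\tau^n(x)$ is a word of the same form and is conjugate to $x$. By the conjugacy theorem for amalgams \cite[Theorem 4.6]{MKS}, it is therefore a $\pair{d}$-conjugate of one of the finitely many cyclic permutations of $x$. So two of the $\tau^n(x)$ are $\pair{d}$-conjugate. As $\tau(d)=d$, we get $\tau^n(x) = d^m x d^{-m}$ for some $m$ and some $n \ne 0$. Comparing the first two syllables of these reduced words gives integers $i,j$ with
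\[
a_1 = d^m a_1 d^{-i}, \qquad d^{kn} b_1 d^{-kn} = d^i b_1 d^{-j}.
\]
By \eqref{equation:malnormal}, the first equation forces $i = 0$ and the second forces $i = kn$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{theorem:main}}\label{section:proof}

\para{Setting up} Let $g \ge 3$; the hypothesis $g \ge 4$ will enter only in Lemma \ref{lemma:product}. Suppose that $\sigma: \Gamma \to \Mod(\Sigma_{g,*})$ is a splitting over a finite-index subgroup $\Gamma \le \I(\Sigma_g)$. After shrinking $\Gamma$, we may assume that it is normal in $\I(\Sigma_g)$. Let $k$ be its index, so that $f^k \in \Gamma$ for every $f \in \I(\Sigma_g)$.

\subsection{The map $s$}
Fix a handle $C$, and let $S = \Sigma_g/C$. Any $f \in \Gamma \cap \Mod_C$ has a representative that fixes $C \cup \{*\}$ pointwise, and so descends to $(S,*)$. The automorphism $\sigma(f)$ differs from the action of this representative by an inner automorphism. Hence $\sigma(f)$ descends along the surjection $\pi_1(\Sigma_g,*) \to \pi_1(S,*)$. We obtain a homomorphism
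\[
\rho: \Gamma \cap \Mod_C \to \Aut(\pi_1(S,*)),
\]
and the outer class of $\rho(f)$ is the image of $f$ in $\Mod(S)$. For $f \in \cH_C$ that image is trivial, so $\rho$ restricts to a homomorphism
\[
s = s_C: \Gamma \cap \cH_C \to \pi_1(S,*).
\]

\begin{lemma}\label{lemma:eigen}
If $f \in \Gamma \cap \cH_C$ lies over $\alpha^n$, where $\alpha \in \cS$ and $n \in \Z$, then $[s(f)] \in \Z[\alpha]$.
\end{lemma}

\begin{proof}
Let $\beta \subset S$ be a simple closed curve crossing $\alpha$ exactly once. The boundary $d$ of a regular neighborhood of $\alpha \cup \beta$ is separating and misses $\alpha$. So $T_d^k$ lies in $\Gamma \cap \Mod_C$ and commutes with $f \in P_\alpha^n \pair{T_{\partial C}}$. Thus $\rho(T_d^k)$ fixes $s(f)$, and by Lemma \ref{lemma:twist}, $s(f)$ is freely homotopic into one side of $d$. Setting $v = [s(f)]$, we conclude that
\begin{equation}\label{equation:either}
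v \text{ lies in the span of } [\alpha], [\beta] \text{ or is orthogonal to both,}
\end{equation}
where orthogonality refers to the intersection form.

Extend $a_1 = \alpha$ to a geometric symplectic basis $a_1, b_1, \dots, a_{g-1}, b_{g-1}$, and let $Z = \{a_i, b_i : i \ge 2\}$. We may take $\beta = b_1$. For each $z \in Z$, a band sum also gives a choice of $\beta$ with $[\beta] = [b_1] \pm [z]$. The choice $\beta = b_1$ leaves two cases. If $v = m[a_1] + m'[b_1]$, then \eqref{equation:either} for any $z$ shows that $m' = 0$. If $v$ lies in the span of $Z$, then \eqref{equation:either} shows that $v$ is orthogonal to every $z \in Z$, so $v = 0$.
\end{proof}

Let $N \le \pi_1(S,c)$ be the image of $\Gamma \cap \cH_C$. It is a normal subgroup of finite index that contains all $k$th powers. Taking $n = 0$ and varying $\alpha$ in Lemma \ref{lemma:eigen} shows that $[s(f)] = 0$ whenever $f$ lies over $1$. So $f \mapsto [s(f)]$ descends to a homomorphism $h: N \to H_1(S)$. By the lemma again, there are rational numbers $t(\alpha)$ with
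\[
h(\alpha^k) = [s(P_\alpha^k)] = k\, t(\alpha)\, [\alpha] \qquad (\alpha \in \cS).
\]

\subsection{Averaging}
The next lemma plays the role of \cite[Lemma 3.3]{CS}, which requires equalities in $\pi_1(S)$. Here we have only equalities in homology, and we compensate by using the finiteness of $Q = \pi_1(S,c)/N$.

\begin{lemma}\label{lemma:constant}
The number $t(\alpha)$ does not depend on $\alpha \in \cS$.
\end{lemma}

\begin{proof}
Let $\alpha, \beta$ be dual. By Proposition \ref{proposition:loops}, every loop raised to the $k$th power in the identity
\[
(\beta^k \alpha)^k = \beta^k\, (\alpha \beta \alpha^{-1})^k \cdots (\alpha^{k-1} \beta \alpha^{1-k})^k\, \alpha^k
\]
belongs to $\cS$. Applying $h$ and dividing by $k$ gives
\[
t(\beta^k\alpha)\,\big(k[\beta] + [\alpha]\big) = \sum_{j=0}^{k-1} t(\alpha^j \beta \alpha^{-j})\,[\beta] + t(\alpha)\,[\alpha].
\]
Since $[\alpha]$ and $[\beta]$ are linearly independent, we can compare coefficients to find
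\begin{equation}\label{equation:mean}
t(\alpha) = \frac{1}{k} \sum_{j=0}^{k-1} t(\alpha^j \beta \alpha^{-j}).
\end{equation}

The map $h$ is invariant under conjugation by $N$, so $u(w) = t(w \alpha w^{-1})$ and $v(w) = t(w \beta w^{-1})$ are well-defined functions of $w \in Q$. Applying \eqref{equation:mean} to the dual pair $w \alpha w^{-1}, w \beta w^{-1}$, in both orders, gives
\[
u(w) = \frac1k \sum_{j=0}^{k-1} v(w\alpha^j), \qquad v(w) = \frac1k \sum_{j=0}^{k-1} u(w\beta^j).
\]
Now $\alpha^k = \beta^k = 1$ in $Q$. So in $\ell^2(Q)$, the function $u$ is the orthogonal projection of $v$ to the right $\alpha$-invariant functions, and $v$ is the orthogonal projection of $u$ to the right $\beta$-invariant functions. Hence $\|u\| \le \|v\| \le \|u\|$, and therefore $u = v$.

In particular $t(\alpha) = t(\beta)$, and $u$ is right invariant under both $\alpha$ and $\beta$. This holds for every $\beta$ dual to $\alpha$, so $u$ is constant by Proposition \ref{proposition:loops}\eqref{item:gen}. As also $t(\alpha^{-1}) = t(\alpha)$, the number $t(\alpha)$ depends only on the unbased, unoriented isotopy class of $\alpha$. It agrees on curves that cross once, so it is constant by Proposition \ref{proposition:loops}\eqref{item:conn}.
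\end{proof}

We write $t(C)$ for this constant. Thus, for every handle $C$ and every nonseparating simple loop $\alpha$ on $\Sigma_g/C$ based at $c$,
\begin{equation}\label{equation:t}
[s_C(P_\alpha^k)] = k\, t(C)\, [\alpha].
\end{equation}

\subsection{Two relations}

\begin{lemma}\label{lemma:sum}
If $C_1, \dots, C_{g-1}$ are disjoint handles, then $\sum t(C_i) = 1$. Consequently, $t(C) = 1/(g-1)$ for every handle $C$.
\end{lemma}

\begin{proof}
Collapsing each $C_i$ to a point $c_i$ turns $\Sigma_g$ into a torus $E$. On $E$, choose disjoint parallel oriented essential curves
\[
a_1,\ \alpha_1,\ a_2,\ \alpha_2,\ \dots,\ \alpha_{g-1},\ a_g,\ \gamma,
\]
in this cyclic order from left to right, with $c_i \in \alpha_i$ and $* \in \gamma$. The bounding pair map $F_i = T_{a_i}T_{a_{i+1}}^{-1} \in \Mod(\Sigma_{g,*})$ is a lift of $P_{\alpha_i} \in \cH_{C_i}$. The $F_i$ commute, and by \eqref{equation:push},
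\[
F_1 \cdots F_{g-1} = T_{a_1}T_{a_g}^{-1} = \gamma^{-1}.
\]
In particular $\prod P_{\alpha_i}^k = 1$. Write $\sigma(P_{\alpha_i}^k) = x_i F_i^k$ with $x_i \in \pi_1(\Sigma_g,*)$, so that $\prod x_i F_i^k = 1$. Move all the $F_i^k$ to the right in this product. Since they act trivially on homology, we obtain
\begin{equation}\label{equation:sum}
[x_1] + \dots + [x_{g-1}] = k[\gamma].
\end{equation}
On $\Sigma_g/C_i$, the curves $a_i$ and $a_{i+1}$ bound an annulus that misses $*$. So $F_i$ induces the identity on $\pi_1(\Sigma_g/C_i,*)$, and $s_{C_i}(P_{\alpha_i}^k)$ is the image of $x_i$. By \eqref{equation:t}, the image of $[x_i]$ in $H_1(E)$ is $k\,t(C_i)[\alpha_i] = k\,t(C_i)[\gamma]$. Now \eqref{equation:sum} gives $\sum t(C_i) = 1$.

Any handle belongs to a family of $g$ disjoint handles. Omitting each member in turn shows that $t$ takes the same value on all of them, and that value is $1/(g-1)$.
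\end{proof}

\begin{lemma}\label{lemma:product}
If $g \ge 4$ and $C_1, C_2$ are disjoint handles, then $t(C_1)\,t(C_2) = 0$.
\end{lemma}

\begin{proof}
Collapsing each $C_i$ to a point $c_i$ gives a surface $S'$ of genus $g - 2 \ge 2$. On $S'$, choose disjoint simple loops $\alpha_1 \ni c_1$ and $\alpha_2 \ni c_2$ with linearly independent homology classes. The elements $P_{\alpha_i} \in \cH_{C_i}$ have disjoint supports, so the two automorphisms $\sigma(P_{\alpha_i}^k)$ commute. On the quotient $\pi_1(S',*)$, the automorphism $\sigma(P_{\alpha_i}^k)$ induces conjugation by the image $y_i$ of $s_{C_i}(P_{\alpha_i}^k)$. As $\pi_1(S')$ has trivial center, $y_1$ and $y_2$ commute, and so they lie in a common cyclic subgroup. Their homology classes $k\,t(C_1)[\alpha_1]$ and $k\,t(C_2)[\alpha_2]$ are therefore linearly dependent, so one of them vanishes.
\end{proof}

\para{The contradiction} For $g \ge 4$, Lemmas \ref{lemma:sum} and \ref{lemma:product} contradict each other, so $\sigma$ does not exist. A virtual splitting of \eqref{equation:BES} would restrict to a splitting over a finite-index subgroup of $\I(\Sigma_g)$, so there is no virtual splitting either. This proves Theorem \ref{theorem:main}. \qed

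\section{Proof of Theorem \ref{theorem:three}}\label{section:three}

Let $g = 3$. Fix a handle $C$, keep the notation of Section \ref{section:proof}, and set $G = \pi_1(S,*)$. By Lemma \ref{lemma:sum}, $t(C) = 1/2$; in particular $k$ is even. By \eqref{equation:t}, the image of $s$ is not cyclic, so it has trivial centralizer in $G$. Hence $s$ kills the central subgroup $\Gamma \cap \pair{T_{\partial C}}$, and we may regard it as a homomorphism $s: N \to G$. We will show that $s$ halves nonseparating loops and preserves separating ones, and that it cannot do both.

\begin{lemma}\label{lemma:nonsep}
If $\alpha \in \cS$, then $s(\alpha^k)$ is freely homotopic to $\alpha^{k/2}$.
\end{lemma}

\begin{proof}
Give $S$ a hyperbolic metric, and let $x$ be the closed geodesic representing $s(\alpha^k)$. Choose distinct one-holed tori $X, X'$ with geodesic boundary, each isotopic to a neighborhood of $\alpha \cup \beta$ for some $\beta$ crossing $\alpha$ once. Since $[x] = \frac k2 [\alpha] \neq 0$, the first paragraph of the proof of Lemma \ref{lemma:eigen} shows that $x$ lies in the interiors of both $X$ and $X'$.

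Suppose that $x$ is not a power of a simple curve. Then the subsurface of $X$ filled by $x$ has negative Euler characteristic, so its complement in $X$ consists of annuli. Thus $\partial X$ is isotopic into a small neighborhood of $x$, and hence into $X'$. Being separating, it is isotopic to $\partial X'$. This forces $X = X'$, a contradiction. So $x$ is a power of a simple curve. Nonseparating simple curves in $X$ are determined by their homology classes, and the lemma follows.
\end{proof}

\begin{lemma}\label{lemma:sep}
If $\gamma$ is an essential separating simple loop at $c$, then $s(\gamma^k)$ is freely homotopic to $\gamma^{\pm k}$.
\end{lemma}

\begin{proof}
Let $G$ act on the Bass--Serre tree of its splitting along $\gamma$. For a vertex $v$, let $\tau_v$ be the unique automorphism in the outer class of $T_\gamma^k$ that is the identity on the stabilizer $G_v$. If $v$ and $w$ are adjacent, then $\tau_v \tau_w^{-1} \in G$ is freely homotopic to $\gamma^{\pm k}$.

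The automorphisms $\phi = \rho(T_{\gamma_L}^k)$ and $\psi = \rho(T_{\gamma_R}^k)$ lie in this outer class, they commute, and $s(\gamma^k) = \phi\psi^{-1}$. Choose dual loops $\alpha, \beta$ at $c$ that miss $\gamma_L$; they lie to the right of $\gamma_L$. Since $P_\alpha$ and $P_\beta$ commute with $T_{\gamma_L}$, the fixed subgroup $\Fix(\phi)$ contains $x = s(\alpha^k)$ and $x' = s(\beta^k)$. These have independent homology classes, so they do not commute.

By Lemma \ref{lemma:twist}, every element of $\Fix(\phi)$ fixes a vertex. As $[x] \ne 0$, the element $x$ fixes no edge, so it fixes a unique vertex $v$. If two automorphisms of a tree and their product each fix a vertex, then they fix a common vertex \cite[\S I.6.5]{serre}. Hence $\Fix(\phi) \le G_v$. The inner automorphism $\phi\tau_v^{-1}$ therefore fixes both $x$ and $x'$, and so it is trivial. Thus $\phi = \tau_v$ and $\Fix(\phi) = G_v$. In the same way, $\psi = \tau_w$ and $\Fix(\psi) = G_w$ for some vertex $w$.

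The groups $G_v$ and $G_w$ carry the homology of opposite sides of $\gamma$, so they are distinct and $\phi\psi^{-1} \ne 1$. This element of $G$ commutes with $\phi$ and $\psi$, so it lies in $G_v \cap G_w$. By \eqref{equation:malnormal}, a nontrivial element of $G$ fixes at most one edge. Hence $v$ and $w$ are adjacent.
\end{proof}

\para{Counting intersections} Let $\gamma$ be as in Lemma \ref{lemma:sep}. Choose a nonseparating simple closed curve $b$ that misses $c$ and meets $\gamma$ in two points, in minimal position. For $n \ge 1$, let $\gamma_n = T_b^{kn}(\gamma)$, which is again a separating simple loop at $c$. The twist inserts a power of $b$ at each of the $2k$ crossings of $\gamma^k$ with $b$. So (compare \cite[Lemma 3.8]{CS})
\[
\gamma_n^k = \beta_1^{kn} \cdots \beta_{2k}^{kn}\, \gamma^k,
\]
where $\beta_j$ follows $\gamma^k$ to the $j$th crossing, goes once around $b$, and returns. Each $\beta_j$ is independent of $n$ and freely homotopic to $b^{\pm 1}$, so it lies in $\cS$. By Lemma \ref{lemma:nonsep}, $s(\beta_j^k)^n$ has a based representative that crosses $\gamma$ at most $kn + O(1)$ times as $n \to \infty$. Hence $s(\gamma_n^k)$ has a representative that crosses $\gamma$ at most $2k^2n + O(1)$ times.

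On the other hand, $s(\gamma_n^k)$ is freely homotopic to $\gamma_n^{\pm k}$ by Lemma \ref{lemma:sep}. Geometric intersection numbers satisfy $i(T_b^m(\gamma), \gamma) = |m|\, i(b,\gamma)^2$ \cite[Proposition 3.2]{FM}. So every representative of $s(\gamma_n^k)$ crosses $\gamma$ at least $k\, i(\gamma_n, \gamma) = 4k^2n$ times. For large $n$ this is a contradiction, which proves Theorem \ref{theorem:three}. \qed

\end{document}
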